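\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\E}{\mathbb E}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\calU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{Odd integers not of the form $p+2^a+2^b$ in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(x)$ count the odd integers up to $x$ that are not the sum of a prime and two powers of two. Erd\H os asked whether $N(x)\gg x$, and Ding, Sun and Zhao recently proved
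\[
N(x)\gg_\eta x\exp\left(-(4+\eta)\frac{\log\log\log x}{\log\log x}\log x\right).
\]
We sharpen this bound and make it local. For large $x$, every interval in $(0,x]$ of length $y\ge x^{3\log\log\log x/\log\log x}$ contains at least
\[
y\exp\left(-\frac{3\log x}{\log\log x}\log\frac{e\log x}{\log y}\right)
\]
such integers. In particular, $N(x)\ge x^{1-3/\log\log x}$. We also show that almost all intervals of length $x^{12/\log\log x}$ contain such an integer.
\end{abstract}

\section{Introduction}

The study of sums of a prime and powers of two goes back to Euler and de Polignac. Romanoff \cite{Romanoff} showed that a positive proportion of the odd integers have the form $p+2^a$. Van der Corput \cite{Corput} and Erd\H os \cite{Erdos50} showed that a positive proportion do not, the latter by means of a covering system of congruences.

Much less is known when two powers are allowed. Put
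\[
N(x)=\big|\{n\le x:\ n\text{ is odd and } n\ne p+2^a+2^b\text{ for all primes }p\text{ and all }a,b\in\mathbb N\}\big|.
\]
Using Fermat numbers, Crocker \cite{Cr} obtained $N(x)\gg\log\log x$. Erd\H os asked whether $N(x)\gg x$; see \cite{Er77} and \cite[A19]{Guy}. Chen, Feng and Templier \cite{CFT} related the problem to the factorization of Fermat numbers. The first bound of the shape $x^{1-o(1)}$ is due to Pan \cite{Pan}, who proved
\[
N(x)\gg x\exp\left(-C_0\frac{\log\log\log\log x}{\log\log\log x}\log x\right).
\]
Ding, Sun and Zhao \cite{DSZ} improved this to
\begin{equation}\label{eq:DSZ}
N(x)\gg_\eta x\exp\left(-(4+\eta)\frac{\log\log\log x}{\log\log x}\log x\right)\qquad(\eta>0).
\end{equation}

We prove a stronger bound that holds in every interval, over a long range of lengths. Prime powers cause no extra difficulty, so we let $\calN$ be the set of odd positive integers not of the form $p^\nu+2^a+2^b$ with $p$ prime and $\nu,a,b\ge0$.

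\begin{theorem}\label{thm:all}
Let $x$ be sufficiently large and
\[
\exp\left(3\,\frac{\log\log\log x}{\log\log x}\log x\right)\le y\le x.
\]
Then every interval $I\subseteq(0,x]$ of length $y$ satisfies
\[
|\calN\cap I|\ge y\exp\left(-\frac{3\log x}{\log\log x}\log\frac{e\log x}{\log y}\right).
\]
\end{theorem}

For $y=x$ this gives
\[
N(x)\ge x^{1-3/\log\log x},
\]
which removes the factor $\log\log\log x$ from \eqref{eq:DSZ}. That factor is also absent for all intervals of length $x^\theta$ with $\theta>0$ fixed. At the other end of the range, the theorem shows that consecutive elements of $\calN\cap[1,x]$ differ by at most $x^{3\log\log\log x/\log\log x}$. This bound for the largest gap is smaller than the bound for the average gap that follows from \eqref{eq:DSZ}.

Our second theorem reaches intervals of length $x^{O(1/\log\log x)}$, apart from a small exceptional set.

\begin{theorem}\label{thm:almost}
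For all but $O(x/(\log x)^2)$ positive integers $v\le x$, the interval
\[
\big(v,\ v+x^{12/\log\log x}\big]
\]
contains an element of $\calN$.
\end{theorem}

These results do not answer Erd\H os's question. The main loss comes from requiring $n$ to share a prime factor with many Fermat numbers, any of which might be prime.

The proofs have two stages. The first refines the construction of \cite{DSZ}, in which Fermat numbers reduce the problem to pairs with $2^m\mid b-a$ and primitive prime divisors of $2^d-1$ cover most of these pairs at random. We use Schinzel's second primitive divisor \cite{Schinzel}, and we allocate the primes according to the number and the location of the pairs still to be covered. Up to about $\frac12\log y\log\log x$ pairs are left, which is too many for the Brun--Titchmarsh inequality.

The second stage treats these pairs with a sieve weight. The coefficients of the weight and its product cutoff come from OpenAI's work on long gaps between primes \cite{OpenAI}. Radomskii \cite[Lemma 3.1]{Radomskii} adapted that weight to large shifts by discarding the primes that divide their differences. Those results produce one translate of a set of shifts in which every member has a small prime factor. Proposition~\ref{prop:sieve} counts such translates, gives the explicit constant needed here, and controls their distribution in short intervals. We prove it in full.

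\section{Auxiliary results}

Throughout, $x$ is sufficiently large, $q$ denotes a prime, $\gamma$ is Euler's constant, and
\[
H=\frac{\log x}{\log2},\qquad L=\log\log x,\qquad \eps=10^{-3},\qquad z=\exp(H^{1-\eps}).
\]
All implied constants are absolute, and all $o(1)$ terms are uniform in the other parameters. We write $\ord_q(2)$ for the order of $2$ modulo $q$.

We begin with the Fermat numbers $F_s=2^{2^s}+1$. For each $s\ge0$, fix a prime $p_s\mid F_s$.

\begin{lemma}\label{lem:fermat}
We have $\ord_{p_s}(2)=2^{s+1}$, and $p_s\mid 2^a+2^b$ whenever $b-a$ is an odd multiple of $2^s$. Moreover,
\[
\prod_{s\ge0}\left(1-\frac1{p_s}\right)^{-1}\le\frac{128}{63}.
\]
\end{lemma}

\begin{proof}
The first two claims follow from $2^{2^s}\equiv-1\pmod{p_s}$. The numbers $F_0,\dots,F_4$ are prime, and they contribute $(2^{32}-1)/2^{31}<2$ to the product. For $s\ge5$ we have $p_s\equiv1\pmod8$, so $2$ is a square modulo $p_s$ and $2^{s+2}\mid p_s-1$. Hence $\prod_{s\ge5}(1-1/p_s)\ge1-\sum_{s\ge5}2^{-s-2}=63/64$.
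\end{proof}

Stewart \cite[Theorem 2]{Stewart} proved that the $q$-adic valuation $v_q$ satisfies
\begin{equation}\label{eq:stewart}
v_q(2^d-1)<q\exp\left(-\frac{\log q}{52\log\log q}\right)\log 2+v_q(d)
\end{equation}
for all $d\ge2$ and all sufficiently large $q$. We combine this with the Aurifeuillian factorization used by Schinzel \cite{Schinzel}.

\begin{lemma}\label{lem:primitive}
For every sufficiently large $d$ there is a prime $q>d(\log d)^2$ with $\ord_q(2)=d$. If $d\equiv4\pmod 8$, there are two such primes.
\end{lemma}

\begin{proof}
Let $\Phi_d$ be the $d$-th cyclotomic polynomial. It is classical that for $d>12$ at most one prime factor of $\Phi_d(2)$ divides $d$, and that it occurs only once. Every other prime factor $q$ has $\ord_q(2)=d$, so $q\equiv1\pmod d$. At most $(\log d)^2$ of these satisfy $q\le d(\log d)^2$, and by \eqref{eq:stewart} each of those occurs with exponent at most $d/(\log d)^5$. Thus the primes up to $d(\log d)^2$ contribute $o(\varphi(d))$ to $\log\Phi_d(2)$. It follows that every divisor $G$ of $\Phi_d(2)$ with $\log G\ge\varphi(d)/4$ has a prime factor of the required kind.

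For complex $\xi$ with $|\xi|\ge\sqrt2$, we have
\[
\log|\Phi_j(\xi)|=\sum_{r\mid j}\mu(j/r)\log|\xi^r-1|=\varphi(j)\log|\xi|+O(1).
\]
So we may take $G=\Phi_d(2)$, which proves the first claim.

If $d=4j$ with $j$ odd, consider the integers $G_\pm=|\Phi_j(\pm1+i)|^2$. The numbers $\pm1\pm i$ are the fourth roots of $-4$, so $G_+G_-=|\Phi_j(-4)|=\Phi_d(2)$. Also $\log G_\pm=\frac{\log2}{2}\varphi(d)+O(1)\ge\varphi(d)/4$. Finally, $G_\pm$ divides $|(\pm1+i)^j-1|^2$. These two numbers are $2^j+1\pm2^{(j+1)/2}$ in some order, and they are coprime. This proves the second claim.
\end{proof}

We say that a function on $\mathbb Z$ has \emph{level} $Q$ if it is a finite sum of functions each having a period at most $Q$. We write $\calM$ for the mean value of a periodic function. The next lemma is the two-sided form of the large sieve.

\begin{lemma}\label{lem:large}
If $G$ has level $Q$ and $u$ runs over $Y$ consecutive integers, then
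\[
\Big|\sum_u|G(u)|^2-Y\calM(|G|^2)\Big|\le Q^2\calM(|G|^2).
\]
\end{lemma}

\begin{proof}
Write $G(u)=\sum_r a_re^{2\pi i\theta_ru}$, where the $\theta_r$ are fractions with denominators at most $Q$, distinct modulo $1$. They are $Q^{-2}$-separated. Expand the square, sum the geometric series, and apply twice the inequality
\[
\Big|\sum_{r\ne s}\frac{b_r\overline{b_s}}{\sin\pi(\theta_r-\theta_s)}\Big|\le Q^2\sum_r|b_r|^2
\]
of Montgomery and Vaughan \cite[Theorem 1]{MV}.
\end{proof}

We now come to the sieve estimate on which both theorems rest.

\begin{proposition}\label{prop:sieve}
Let $1\le\beta\le W\le x$ be integers, let $\calC\subseteq[1,2x]$ be a set of $k$ integers, and let $H/L^2\le D\le H$. Call $n$ \emph{good} if, for every $c\in\calC$, some prime $q\le z$ divides $n-c$.
\begin{enumerate}
\item[\rm(i)] Suppose that $kW/\varphi(W)\le(1-4\eps)DL$ and $Y\ge H^4e^{2D}$. Then any $Y$ consecutive terms of the progression $\beta\pmod W$ in $[1,x]$ include at least $Y\exp(-H^{1-\eps/5})$ good integers.
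\item[\rm(ii)] Suppose that $k\le(1-4\eps)e^{-\gamma}D/10$ and $x/W\ge e^{4D}$. Put $h=\lceil\exp(H^{1-\eps/6})\rceil$. Then for all but $O(x/(WH^2))$ integers $0\le u\le x/W$, at least $\sqrt h$ of the integers $\beta+W(u+j)$ with $1\le j\le h$ are good.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $k\ge1$. Put
\[
w=H^{10},\qquad z_1=\exp(H^\eps),\qquad V_w=\prod_{q\le w}\left(1-\frac1q\right)\sim\frac{e^{-\gamma}}{10L}.
\]
In case (i), let $\calQ_0$ be the set of primes $q\le w$ not dividing $W$. In case (ii), let $\calQ_0$ be empty. Put $V=\prod_{q\in\calQ_0}(1-1/q)$. In both cases,
\begin{equation}\label{eq:k}
kV\le(1-3\eps)V_wDL,\qquad k\le DL.
\end{equation}
Let $\calQ$ be the set of primes in $(w,z]$ that divide neither $W$ nor a nonzero difference of two elements of $\calC$. This condition omits $O(k^2H)=o(w)$ primes.

\step{Step 1: the coefficients.}
Let $\calD$ be the set of squarefree $d\in(z_1,z]$ that are products of at most $L^2$ primes from $\calQ$. Put
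\[
\varphi_k(d)=\prod_{q\mid d}(q-k),\qquad B=\sum_{d\in\calD}\frac1{\varphi_k(d)\log d}.
\]
Let $\Delta$ be the product of the primes up to $z$ outside $\calQ$, so that $\varphi(\Delta)/\Delta\sim V_w$. We use the standard inequality \cite[Lemma 3.1]{HR}
\[
\Sigma(t):=\sum_{\substack{d\le t\\(d,\Delta)=1}}\frac{\mu^2(d)}{\varphi(d)}\ge\frac{\varphi(\Delta)}{\Delta}\log t.
\]
Mertens' theorem gives $\Sigma(z_1)\ll V_w\log z_1$. The integers with more than $L^2$ prime factors contribute at most $2^{-L^2}\prod_{q\le z}(1+2/(q-1))=o(1)$ to $\Sigma(z)$. Since $\varphi_k(d)\le\varphi(d)$, partial summation yields
\begin{equation}\label{eq:B}
B\ge\int_{z_1}^z\frac{\Sigma(t)\,dt}{t(\log t)^2}-o(1)\ge(1-2\eps-o(1))V_wL\gg1.
\end{equation}
Set $\lambda_1=1$, $\lambda_d=-1/(B\log d)$ for $d\in\calD$, and $\lambda_d=0$ otherwise. With $d$ running over the squarefree products of primes in $\calQ$, we have
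\begin{equation}\label{eq:lambda}
|\lambda_d|\le1,\qquad\sum_d\frac{\lambda_d}{\varphi_k(d)}=0,\qquad\sum_d\frac1{\varphi_k(d)}\ll\log z= H^{1-\eps}.
\end{equation}

\step{Step 2: a weight on a product space.}
Take independent random variables $\xi_q$ $(q\in\calQ_0)$ and $X_{q,c}$ $(q\in\calQ,\ c\in\calC)$. Here $\xi_q$ is uniform modulo $q$, while $X_{q,c}\in\{0,1\}$ equals $1$ with probability $1/(q-k+1)$. Write $\|\cdot\|$ for the $L^2$ norm on this space and for the corresponding operator norm.

Let $\psi_{q,c}=-1$ if $X_{q,c}=1$, and $\psi_{q,c}=1/(q-k)$ otherwise. Then $\E\psi_{q,c}=0$ and $\E\psi_{q,c}^2=1/(q-k)$. The monomials
\[
\prod_{q\in\calQ_0}e^{2\pi ia_q\xi_q/q}\prod_{(q,c)\in A}\psi_{q,c}\qquad(0\le a_q<q,\quad A\subseteq\calQ\times\calC)
\]
form an orthogonal basis. Define the \emph{cost} of a monomial by charging $\kappa_q=\log q+H^{\eps/4}$ for each nonconstant factor with index $q$. For $\zeta\in\mathbb C$, let $T_\zeta$ be the linear operator that multiplies each monomial by $e^{\zeta\cdot\mathrm{cost}}$. It is a tensor product of operators on the separate variables.

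Put $\alpha=H^{-1+\eps/2}$ and
\[
g_c=\sum_d\lambda_d\prod_{q\mid d}\psi_{q,c},\qquad f_c=\frac{g_c}{\|T_\alpha g_c\|}.
\]
By \eqref{eq:lambda}, $f_c=0$ whenever $X_{q,c}=0$ for all $q\in\calQ$. The monomial attached to $d\in\calD$ has cost $(1+o(1))\log d$, and $\alpha\log d=o(1)$. Therefore
\[
\|g_c\|^2=1+O(H^{-\eps}),\qquad
\|T_\alpha g_c\|^2-\|g_c\|^2=(2+o(1))\alpha\sum_{d\in\calD}\frac{\lambda_d^2\log d}{\varphi_k(d)}=(2+o(1))\frac\alpha B.
\]
It follows that
\begin{equation}\label{eq:f}
\|T_\alpha f_c\|=1,\qquad\|T_\alpha f_c-1\|\ll H^{-\eps/2},\qquad\|f_c\|=\exp\big(-(1+o(1))\alpha/B\big).
\end{equation}

Let $\rho_c$ be the indicator of the event that $\xi_q\not\equiv c\pmod q$ for all $q\in\calQ_0$. Define
\[
R=\prod_{c\in\calC}\big(1+\rho_c(f_c-1)\big),\qquad Z=\|R\|^2.
\]
For fixed values of the $\xi_q$, the function $R$ is a product of $\sum_c\rho_c$ independent factors $f_c$, all of the same norm. As $\E\sum_c\rho_c=kV$, Jensen's inequality and \eqref{eq:k}, \eqref{eq:B}, \eqref{eq:f} give
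\begin{equation}\label{eq:Rlow}
\|R\|\ge\exp\big(-(1+o(1))\alpha kV/B\big)\ge e^{-(1-\eps)\alpha D}.
\end{equation}

\step{Step 3: truncation.}
We bound $\|T_\alpha R\|$ by a conjugation argument in the manner of Combes and Thomas \cite{CT}. Regard $\rho_c$ as a multiplication operator, and let $|\zeta|\le\frac12H^{-\eps/4}$. Then $|\zeta|\kappa_q\le1$ for $q\in\calQ_0$.

Consider the factor of $T_\zeta\rho_cT_{-\zeta}$ belonging to one prime $q\in\calQ_0$. It is the identity on the functions of $\xi_q$ orthogonal to both $1$ and $\mathbf 1_{\xi_q\equiv c}$. On the plane spanned by these two functions, multiplication by $\mathbf 1_{\xi_q\not\equiv c}$ is the orthogonal projection onto the unit vector $\omega=(1-1/q)^{-1/2}\mathbf 1_{\xi_q\not\equiv c}$. With $s=|e^{2\zeta\kappa_q}|\in[e^{-2},e^2]$, the conjugate of this projection has squared norm
\[
\|T_\zeta\omega\|^2\,\|T_{-\bar\zeta}\,\omega\|^2=\left(1-\frac1q+\frac sq\right)\left(1-\frac1q+\frac1{sq}\right)\le1+\frac6q.
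\]
Hence $\|T_\zeta\rho_cT_{-\zeta}\|\le\prod_{q\le w}(1+3/q)\ll L^3$. This operator is analytic in $\zeta$, so the Schwarz lemma gives
\begin{equation}\label{eq:conj}
\|T_\alpha\rho_cT_{-\alpha}-\rho_c\|\ll\alpha L^3H^{\eps/4}.
\end{equation}

Now build up $R$ one factor at a time. Let $R'$ be a partial product that omits the factor indexed by $c$, and put $G=T_\alpha R'$. Then
\[
T_\alpha\big(R'(1+\rho_c(f_c-1))\big)=G+(T_\alpha\rho_cT_{-\alpha}G)(T_\alpha f_c-1),
\]
and the last two factors depend on disjoint sets of variables. If $T_\alpha\rho_cT_{-\alpha}$ is replaced by $\rho_c$, the right side becomes $(1-\rho_c)G+\rho_cG\,T_\alpha f_c$, which has norm exactly $\|G\|$. By \eqref{eq:f} and \eqref{eq:conj}, each new factor therefore multiplies the norm by at most $1+O(\alpha L^3H^{-\eps/4})$. Since $k\le DL$, we obtain $\|T_\alpha R\|\le e^{o(\alpha D)}$.

Let $S$ be obtained from $R$ by deleting all monomials of cost greater than $D$. It is real-valued. By \eqref{eq:Rlow} and the bound $\alpha D\ge H^{\eps/2}/L^2$,
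\begin{equation}\label{eq:trunc}
\|R-S\|\le e^{-\alpha D}\|T_\alpha R\|\le e^{-\eps\alpha D/2}\|R\|\le H^{-10}\|R\|.
\end{equation}

We need two more estimates. The first is that, for $A\subseteq\calQ\times\calC$,
\begin{equation}\label{eq:cond}
\E\Big(R^2\prod_{(q,c)\in A}X_{q,c}\Big)\le Z\prod_{(q,c)\in A}\frac Hq.
\end{equation}
Indeed, suppose that $r\ge1$ of the variables $\psi_{q,c}$ in $f_c$ are set equal to $-1$. The resulting function has coefficients of modulus at most $2^r$, so by \eqref{eq:lambda} its mean square is at most $(H/2)^r\|f_c\|^2$. Since $\E X_{q,c}\le2/q$, conditioning on the $\xi_q$ proves \eqref{eq:cond}. This argument uses only upper bounds for the absolute values of the coefficients. Thus, when $\calQ_0$ is empty, \eqref{eq:cond} also holds with $S$ in place of $R$.

For the second estimate, note that every coefficient of $R$ has modulus at most $1$. Each monomial in $S$ has at most $J=\lfloor H^{1-\eps/4}\rfloor$ nonconstant factors. Consequently
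\begin{equation}\label{eq:point}
|S|\le\Big(1+\sum_{q\in\calQ_0}q+\sum_{q,c}|\psi_{q,c}|\Big)^J\le\Big(H^{21}+\sum_{q,c}X_{q,c}\Big)^J.
\end{equation}

\step{Step 4: return to the integers, and proof of (i).}
For $u\in\mathbb Z$, put $n=\beta+Wu$ and substitute $\xi_q=n\bmod q$ and $X_{q,c}=\mathbf 1_{q\mid n-c}$. Then $R$ and $S$ become periodic functions of $u$, and $S$ has level $e^D$.

The elements of $\calC$ are distinct modulo each $q\in\calQ$. Over a period, the vector $(X_{q,c})_{c}$ therefore equals each unit vector with frequency $1/q$, and vanishes with frequency $1-k/q$. Let $\calO$ be the event, in the product space, that $\sum_cX_{q,c}\le1$ for all $q\in\calQ$. By the Chinese remainder theorem, $\calM(G)=\E(G\mid\calO)$ for every function $G$ of our variables. The complement of $\calO$ has probability $O(k^2/w)$, and by \eqref{eq:cond} it contributes $O(Zk^2H^2/w)$ to $\E R^2$. With \eqref{eq:trunc}, this gives
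\begin{equation}\label{eq:means}
\calM(S^2)=(1+O(H^{-5}))Z,\qquad\calM\big((R-S)^2\big)\le2H^{-20}Z.
\end{equation}

Let $\calU_c$ be the set of $u$ such that no prime in $\calQ_0\cup\calQ$ divides $n-c$. This set has density at least $1/H$, and $R$ vanishes on it. Given $u$, form a random residue class $u'$ as follows. For each $q\in\calQ_0\cup\calQ$, keep $u\bmod q$ if $q\nmid n-c$. Otherwise replace it by one of the other $q-1$ classes, uniformly and independently. Let $S_c(u)$ be the expectation of $S(u')$.

This operation acts on each prime separately, so $S_c$ has level $e^D$. Also $S_c=S$ on $\calU_c$. If $u$ is uniform over a period, then $u'$ is uniform on $\calU_c$. Hence, by the Cauchy--Schwarz inequality,
\[
\calM(S_c^2)\le H\calM(S^2\mathbf 1_{\calU_c})\le H\calM\big((R-S)^2\big)\le2H^{-19}Z.
\]

Call $u$ \emph{bad} if it lies in some $\calU_c$ or if $n\in\calC$. If $u$ is not bad, then $n$ is good. Apply Lemma~\ref{lem:large} to each $S_c$, and also to $S$ at each single point with $n\in\calC$. For any range of $Y\ge H^4e^{2D}$ consecutive integers $u$, we find that
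\begin{equation}\label{eq:bad}
\sum_{u\text{ bad}}S(u)^2\le4kH^{-19}YZ+3ke^{2D}Z\le H^{-2}YZ.
\end{equation}
If $u$ is not bad and $1\le n\le2x$, then $\sum_{q,c}X_{q,c}\le kH$. So \eqref{eq:point} and \eqref{eq:Rlow} show that
\begin{equation}\label{eq:sup}
S(u)^2\le H^{O(J)}\le\tfrac12Z\exp(H^{1-\eps/5}).
\end{equation}
By Lemma~\ref{lem:large}, \eqref{eq:means} and \eqref{eq:bad}, the integers $u$ that are not bad contribute at least $YZ/2$ to $\sum_uS(u)^2$. Now (i) follows from \eqref{eq:sup}.

\step{Step 5: proof of (ii).}
Here $\calQ_0$ is empty, $k\le H$ and $W(h+1)\le x$. We claim that
\begin{equation}\label{eq:corr}
\calM\big(S(u)^2S(u+j)^2\big)\le(1+O(H^{-3}))Z^2\qquad\text{if }|j|<h\text{ and }Wj\notin\calC-\calC.
\end{equation}
Let $X_{q,c}$ and $X'_{q,c}$ be the variables attached to $u$ and $u+j$. Put $N_q=\sum_cX_{q,c}$ and $N_q'=\sum_cX'_{q,c}$. Call $q\in\calQ$ \emph{singular} if it divides one of the nonzero integers $Wj+c-c'$ with $c,c'\in\calC$. There are $O(k^2H)$ singular primes.

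We compare the distribution of the $2k$ variables at $q$ with their distribution in two independent copies of the product space. In the latter, a configuration with $r\le2$ ones has probability at least $q^{-r}(1-2k/q+O(k^2/q^2))$. In the integers we always have $N_q,N_q'\le1$, and each nonzero configuration has frequency at most $1/q$. If $q$ is not singular, then $N_qN_q'=0$ and the zero configuration has frequency $1-2k/q$. So, for an absolute constant $C$, the ratio of the two distributions is at most
\[
1+\frac{Ck^2}{q^2}+\frac{Ck}{q}(N_q+N_q')\quad(q\text{ not singular}),\qquad
1+\frac{Ck}q+2qN_qN_q'\quad(q\text{ singular}).
\]
Multiply these bounds over $q$, expand, and apply \eqref{eq:cond} for $S$ in each of the two copies. This replaces every $N_q$ and $N_q'$ by $kH/q$. The left side of \eqref{eq:corr} is thus at most
\[
Z^2\prod_{q>w}\left(1+O\left(\frac{k^2H}{q^2}\right)\right)\prod_{q\text{ singular}}\left(1+O\left(\frac{k^2H^2}{q}\right)\right)=Z^2\left(1+O\left(\frac{k^4H^3}{w}\right)\right),
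\]
which proves the claim.

At most $k^2$ values of $j$ have $Wj\in\calC-\calC$. For these, the left side of \eqref{eq:corr} is at most $\calM(S^4)\le2\,\E S^4\le H^{O(J)}$. The last bound follows from \eqref{eq:point}, because a sum $X$ of independent Bernoulli variables satisfies $\E X^r\le(\E X+r)^r$.

Let $\Psi(u)=h^{-1}\sum_{j=1}^hS(u+j)^2$. The preceding estimates, together with \eqref{eq:means} and \eqref{eq:Rlow}, give
\[
\calM\big((\Psi-Z)^2\big)\ll H^{-3}Z^2+k^2H^{O(J)}/h\ll H^{-3}Z^2.
\]
The function $\Psi-Z$ has level $e^{2D}$, and $x/W\ge e^{4D}$. By Lemma~\ref{lem:large}, $\Psi(u)\ge3Z/4$ for all but $O(x/(WH^3))$ integers $0\le u\le x/W$. By \eqref{eq:bad}, the terms with $u+j$ bad contribute at most $Z/4$ to $\Psi(u)$, with $O(x/(WH^2))$ exceptions. For every remaining $u$, \eqref{eq:sup} shows that at least $h\exp(-H^{1-\eps/5})\ge\sqrt h$ of the integers $u+j$ are not bad. This proves (ii).
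\end{proof}

\section{Proof of the theorems}

We first construct a progression in which few of the sums $2^a+2^b$ remain to be treated.

\begin{lemma}\label{lem:cover}
Let $L^{-2}\le\theta\le1$ and $\tau=\log(e/\theta)$. There are an even integer $W$, an odd integer $\beta\in[1,W]$ and a set of integers $\calC\subseteq[1,2x]$ with
\[
\log W\le2.96\,\frac{\tau\log x}{L},\qquad|\calC|\frac W{\varphi(W)}\le0.49\,\theta L\log x,
\]
such that for all $0\le a,b\le H$, either $2^a+2^b\in\calC$ or $\gcd(\beta-2^a-2^b,W)>1$.
\end{lemma}

\begin{proof}
Let $m$ be the largest integer with $2^m\le2.95\,\tau H/L$, and put $K=H/2^m$. Then
\begin{equation}\label{eq:K}
\frac{L}{2.95\,\tau}\le K\le\frac{0.678\,L}{\tau}.
\end{equation}
Since $\tau\ll\log L$, we have $K\to\infty$.

For each $d\in(L,\sqrt H/L]$ that is not a power of two, take one prime from Lemma~\ref{lem:primitive}, or two if $d\equiv4\pmod8$. Let $\calR$ be the set of these primes. Then
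\[
\sum_{q\in\calR}\frac1q\le\sum_{d>L}\frac2{d(\log d)^2}=o(1),\qquad\sum_{q\in\calR}\log q\le\sum_{d\le\sqrt H/L}d\le\frac H{L^2}.
\]
Define
\[
W=2\cdot7\cdot31\cdot127\prod_{s<m}p_s\prod_{q\in\calR}q.
\]
The orders of $2$ modulo $7$, $31$ and $127$ are $3$, $5$ and $7$. Comparing orders, we see that the listed prime factors of $W$ are distinct. Since $\prod_{s<m}F_s<2^{2^m}$, the required bound for $\log W$ holds. By Lemma~\ref{lem:fermat},
\begin{equation}\label{eq:phi}
\frac W{\varphi(W)}\le(1+o(1))\cdot2\cdot\frac{128}{63}\cdot\frac76\cdot\frac{31}{30}\cdot\frac{127}{126}<4.94.
\end{equation}

We specify $\beta$ modulo each prime factor of $W$, starting with $\beta\equiv1\pmod2$. Call a pair $a\le b$ \emph{covered} if $\gcd(\beta-2^a-2^b,W)>1$.

First let $\beta\equiv0\pmod{p_s}$ for $s<m$. By Lemma~\ref{lem:fermat}, this covers all pairs except those on the lines
\[
b=a+t2^m,\qquad0\le t\le K,\qquad0\le a\le H(1-t/K).
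\]

Next let $\beta\equiv2^0+2^1\pmod{2^\ell-1}$, where $\ell$ runs over $\{3,5,7\}$ here and below. Let $\sigma_t$ be the product of those $\ell$ for which $t2^m\equiv\pm1\pmod\ell$. For each $\ell\mid\sigma_t$, this choice covers one class of $a$ modulo $\ell$ on line $t$, namely the class for which $\{a,b\}\equiv\{0,1\}\pmod\ell$. The number of values of $a$ outside these classes is
\begin{equation}\label{eq:line}
\frac{\varphi(\sigma_t)}{\sigma_t}H(1-t/K)+O(1).
\end{equation}
As $t$ runs modulo $105$, the events $\ell\mid\sigma_t$ are independent and have probabilities $2/\ell$. Denote the resulting distribution of $\sigma_t$ by $\pi'$.

We now distribute $\calR$ among the lines. To a prime $q\in\calR$ with $\ord_q(2)=d$, assign the \emph{type} $\sigma=\gcd(d,105)$ and the \emph{mass} $\sigma/(\varphi(\sigma)d)$. The primes of type $\sigma$ have total mass
\[
\left(\frac98+o(1)\right)\frac L2\prod_{\ell\mid\sigma}\frac1{\ell-1}\prod_{\ell\nmid\sigma}\frac{\ell-1}{\ell}
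=\left(\frac9{16}\cdot\frac76\cdot\frac{21}{20}\cdot\frac{43}{42}+o(1)\right)L\pi(\sigma)>0.7L\pi(\sigma).
\]
Here $\pi$ is the distribution on the divisors of $105$ for which the events $\ell\mid\sigma$ are independent with probabilities $\ell/(\ell^2-\ell+1)$. These probabilities are less than $2/\ell$. So there is a joint distribution $\pi^*(\sigma,\sigma')$, with marginals $\pi$ and $\pi'$, supported on pairs with $\sigma\mid\sigma'$.

Put $\delta=0.16\,\theta$ and
\[
M_t=\log\max\left(1,\frac{1-t/K}{\delta}\right).
\]
The sequence $M_t$ is monotone and $O(\tau)$, and
\[
\int_\delta^1\log\frac v\delta\,dv=\log\frac1\delta-1+\delta\le\tau-2+\log6.25+0.16<\tau.
\]
Hence, by \eqref{eq:K},
\[
\sum_{t:\ \sigma_t=\sigma'}M_t\le\pi'(\sigma')K\tau+O(\tau)\le0.68L\pi'(\sigma').
\]
For each $\sigma$, let line $t$ request mass $M_t\pi^*(\sigma,\sigma_t)/\pi'(\sigma_t)$ from the primes of type $\sigma$. The requests for type $\sigma$ total at most $0.68L\pi(\sigma)$. There are $O(L)$ requests and each prime has mass $O(1/L)$, so all requests can be met greedily. We obtain disjoint sets $\calR_t\subseteq\calR$ such that $\calR_t$ has mass at least $M_t$ and all its primes have types dividing $\sigma_t$.

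Let $q\in\calR_t$ have $\ord_q(2)=d$ and type $\sigma$. Exactly $d\varphi(\sigma)/\sigma$ classes modulo $d$ avoid the covered class modulo each $\ell\mid\sigma$. Choose one of them, say $r_q$, uniformly and independently for each $q$, and let
\[
\beta\equiv2^{r_q}\big(1+2^{t2^m}\big)\pmod q.
\]
This covers the pairs on line $t$ with $a\equiv r_q\pmod d$. Modulo the unused primes of $\calR$, choose $\beta$ arbitrarily.

Each $a$ counted in \eqref{eq:line} lies in the class $r_q$ with probability equal to the mass of $q$. It therefore stays uncovered with probability at most $e^{-M_t}$. Let $\calC$ be the set of sums $2^a+2^b$ over the uncovered pairs. For some choice of the $r_q$,
\[
|\calC|\le H\sum_{0\le t\le K}\frac{\varphi(\sigma_t)}{\sigma_t}\min\left(1-\frac tK,\delta\right)+O(K)
=(1+o(1))HK\left(\delta-\frac{\delta^2}2\right)\prod_\ell\left(1-\frac2{\ell^2}\right).
\]
The last product is $\frac79\cdot\frac{23}{25}\cdot\frac{47}{49}<0.687$. Since $\tau\ge2-\theta$, we also have
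\[
\delta-\delta^2/2=0.16\,\theta(1-0.08\,\theta)\le0.1472\,\theta\tau.
\]
By \eqref{eq:K} and \eqref{eq:phi},
\[
|\calC|\frac W{\varphi(W)}\le\frac{0.678\cdot0.1472\cdot0.687\cdot4.94}{\log2}\,\theta L\log x<0.49\,\theta L\log x.\qedhere
\]
\end{proof}

Both proofs use the following observation. Suppose that $n\equiv\beta\pmod W$ is good for $\calC$, and that $n=p^\nu+2^a+2^b\le x$. Then $a,b\le H$, so Lemma~\ref{lem:cover} forces $p\mid W$ or $p\le z$. Consequently
\begin{equation}\label{eq:few}
\big|\{1\le n\le x:\ n\equiv\beta\ (\mathrm{mod}\ W),\ n\text{ is good},\ n\notin\calN\}\big|\ll H^3z.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put
\[
\theta_0=\frac{\log y}{\log x},\qquad\tau_0=\log\frac e{\theta_0},\qquad E=\frac{\tau_0\log x}L.
\]
We must show that $|\calN\cap I|\ge ye^{-3E}$. By hypothesis $\theta_0\ge3(\log L)/L$. Thus $\tau_0\le\log L$ and $3E\le\log y$.

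Apply Lemma~\ref{lem:cover} with $\theta=\theta_0$ if $\tau_0\le1000$, and with $\theta=\theta_0/150$ otherwise. In both cases $\tau\le1.006\,\tau_0$, so $\log W\le2.98E$. Moreover,
\[
\log(y/W)\ge(1-o(1))\,\theta\log x.
\]
In the first case this holds because $\theta\gg1$ and $\log W\ll(\log x)/L$. In the second it holds because $\log y-2.98E\ge(\log y)/150$.

Take $D=0.495\,\theta\log x$. Then $H/L^2\le D\le H$ and $|\calC|W/\varphi(W)\le(1-4\eps)DL$. The interval $I$ contains $Y\ge y/(2W)\ge H^4e^{2D}$ terms of the progression $\beta\pmod W$. Proposition~\ref{prop:sieve}(i) and \eqref{eq:few} now give
\[
|\calN\cap I|\ge\frac y{2W}\exp(-H^{1-\eps/5})-O(H^3z)\ge ye^{-2.99E}-O(H^3z).
\]
Since $ye^{-3E}\ge1$ and $H^3z=e^{o(E)}$, the right side is at least $ye^{-3E}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Apply Lemma~\ref{lem:cover} with $\theta=1/20$, so that $\tau<4$, and call the resulting data $W_0$, $\beta_0$ and $\calC_0$. Put
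\[
W=W_0\prod_{\substack{q\le H/L^2\\q\nmid W_0}}q.
\]
Then $\log W\le11.9(\log x)/L$. For $\beta\equiv\beta_0\pmod{W_0}$, let $\calC$ be the set of $c\in\calC_0$ with $\gcd(\beta-c,W)=1$. By averaging over $\beta\in[1,W]$, we can arrange that
\[
|\calC|\le|\calC_0|\frac{W_0}{\varphi(W_0)}\prod_{q\le H/L^2}\left(1-\frac1q\right)\le(0.0245+o(1))e^{-\gamma}\log x.
\]
For $0\le a,b\le H$, we still have either $2^a+2^b\in\calC$ or $\gcd(\beta-2^a-2^b,W)>1$. So \eqref{eq:few} remains valid. The hypotheses of Proposition~\ref{prop:sieve}(ii) hold with $D=0.249\log x$.

Let $1\le v\le x-x^{12/L}$ and $u=\lfloor v/W\rfloor$. Since $W(h+1)\le x^{12/L}$, the integers $\beta+W(u+j)$ with $1\le j\le h$ all lie in $(v,v+x^{12/L}]$. Unless $u$ is one of the exceptions in Proposition~\ref{prop:sieve}(ii), at least $\sqrt h$ of them are good. As $H^3z=o(\sqrt h)$, \eqref{eq:few} shows that one of them belongs to $\calN$.

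Each $u$ arises from at most $W$ values of $v$. The number of exceptional $v\le x$ is therefore $O(x/H^2+x^{12/L})=O(x/(\log x)^2)$.
\end{proof}

\end{document}
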